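# Blow-ups of Grassmannians and the Mori dream threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the blow-up of the Grassmannian of $r$-dimensional subspaces of $\mathbb C^n$ at $k$ very general points is a Mori dream space. We prove that it is one whenever $k\le \frac nr+1+\frac r{n-r}$. We also prove that, for $r$ large and $n\ge 15r$, it is not one once $k\ge \frac nr+1+\frac r{n-9r}+\varepsilon$. This gives the exact answer, as $r\to\infty$, for all ratios $n/r>15$ outside a set of total length less than one. The obstruction is Nagata's ring of eight points in $\mathbb P^3$, which we find at a singular point of a moduli space of Bridgeland stable objects.

## 1. Introduction

A smooth rational projective variety is a *Mori dream space* when its Cox ring is finitely generated [HK00]. For blow-ups of projective spaces this property goes back to Nagata's work on Hilbert's fourteenth problem. By Mukai [Mu01] and Castravet–Tevelev [CT06], the blow-up of $\mathbb P^{n-1}$ at $k>n$ very general points is a Mori dream space exactly when $\frac1n+\frac1{k-n}>\frac12$. Massarenti and Rischter asked for the analogous classification for Grassmannians [MR18], [Ri17, Problem 1].

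**Notation 1.1.** We work over $\mathbb C$. For $r\geq 2$ and $n\ge 2r$, we write $G(r,n)$ for the Grassmannian of $r$-dimensional subspaces of $V=\mathbb C^n$. This is $\mathbb G(r-1,n-1)$ in [MR18]. Its blow-up at $k$ very general points is $G(r,n)_k$. We set $s=n-r$.

In [MR18, Theorem 1.4] several families with $k\le4$ are shown to be Mori dream spaces, and the Cox ring of $G(r,n)_1$ is computed in [LMR18]. In the other direction, Kopper showed that the SHGH conjecture prevents $G(2,5)_6$ from being one [Ko16]. Laface and Ugaglia recently proved that the nef cone is not polyhedral when $k>2^{rs}\deg G(r,n)$ [LU26, Theorem 2]. We locate the transition near $k=n/r$.

**Theorem 1.2.** *If $kr(n-r)\le n^2$, that is, if*
$$k\le \frac nr+1+\frac r{n-r},$$
*then $G(r,n)_k$ is a Mori dream space. In particular this holds for every Grassmannian when $k\le4$. If the inequality is strict, then the Cox ring is a ring of semi-invariants of an acyclic quiver with $k+2$ vertices, and $G(r,n)_k$ is log Fano.*

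Our main result is a converse.

**Theorem 1.3.** *For every $\varepsilon>0$ there is an $r_0$ with the following property. If $r\ge r_0$, $n\ge15r$ and*
$$k\ge \frac nr+1+\frac r{n-9r}+\varepsilon,$$
*then $G(r,n)_k$ is not a Mori dream space.*

Thus, for $r$ large and $n\geq15r$, at most one value of $k$ is undecided, and usually none is.

**Corollary 1.4.**

1. *There is a closed set $\Sigma\subset[15,\infty)$, a union of intervals of total length less than $1$, with the following property. Let $t>15$ with $t\notin\Sigma$. If $r$ is large and $n/r$ is close to $t$, then*
$$G(r,n)_k\text{ is a Mori dream space}\iff kr(n-r)<n^2 .$$
2. *There is an absolute constant $C$ such that, for all $r$ and all $n\ge15r$, the variety $G(r,n)_k$ is not a Mori dream space when $k\ge n/r+C$.*

We do not obtain the whole classification. Theorem 1.3 says nothing for $n<15r$, the ratios in $\Sigma$ leave one value of $k$ open, and we do not compute $r_0$ or $C$.

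The proof of Theorem 1.3 does not compute the effective cone. We construct a birational model of $G(r,n)_k$ as a moduli space of complexes. If the Cox ring were finitely generated, then a certain ring attached to each point of this model would be Noetherian. We exhibit a point where it is not, by comparison with the Cox ring of $\mathbb P^3$ blown up at eight points.

Viewing blow-ups as moduli spaces is an idea of Bauer and Mukai for projective spaces; see [ACKM26]. The reduction in Section 3 is a form of castling, or Gale duality. Our dimension counts for quivers follow Schofield [Sc92], and our tilting follows the pattern used by Bridgeland for surfaces. Free probability was used to compute ranks of linear pencils by Mai, Speicher and Yin [MSY].

**Organization of the paper.** Section 2 describes $G(r,n)_k$ through the subspace quiver, and Section 3 proves Theorem 1.2. Section 4 gives a Brill–Noether estimate, which is used in Section 5 to construct stability conditions. Theorem 1.3 and Corollary 1.4 are proved in Section 6.

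## 2. Grassmannian blow-ups and the subspace quiver

Let $X=G(r,n)_k$, and let $W_1,\dots,W_k\subset V$ correspond to the blown-up points $p_1,\dots,p_k$. Then
$$\operatorname{Cox}(X)=\bigoplus_{d,m_1,\dots,m_k}\{f\in H^0(\mathcal O(d)):\operatorname{ord}_{p_i}f\ge m_i\ \text{for all } i\}.$$
Choose a complement of $W_i$. The part of degree $m$ in the Taylor expansion of $f$ at $p_i$ is then its component of degree $m$ in the linear forms vanishing on $W_i$.

**Lemma 2.1.** *If $G(r,n)_k$ is a Mori dream space, then so is $G(r,n)_{k-1}$. If moreover $n\ge3r$, then so is $G(r,n-r)_{k-1}$.*

*Proof.* Finite generation passes to the subalgebra graded by a subgroup. The subgroup $m_k=0$ gives the first claim. The sections of $\mathcal O(d)$ of order $rd$ at $p_k$ are the pull-backs under the projection to $G(r,V/W_k)$. This projection is smooth at the other $p_i$, so the subgroup $m_k=rd$ gives the second claim. ∎

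Let $Q$ be the quiver with vertices $0,\dots,k$ and arrows $i\to0$ for $i\ge1$. For $x\in\mathbb Z^{k+1}$ put $|x|=x_1+\dots+x_k$ and $\|x\|=x_0+|x|$. The Euler form is
$$\chi(x,y)=x_0y_0+\sum_{i\ge1}x_iy_i-|x|\,y_0 .$$
In numerical formulas a representation stands for its dimension vector. Stability of representations refers to the *slope* $|x|/x_0\in[0,\infty]$. We write $\mathbf 1=(1;1,\dots,1)$.

Consider the representation $N=(V;W_1,\dots,W_k)$, and set
$$\mu=k-\frac nr,\qquad \mathbf V(F)=\operatorname{RHom}(N,F),\qquad h^i(F)=\dim H^i\mathbf V(F),$$
$$\rho(F)=\chi(N,F)=r(|F|-\mu F_0).$$
Note that $\rho(\mathbf 1)=n$. We call an open set *big* if its complement has codimension at least two.

**Lemma 2.2.** *Let $\mathcal X$ be the stack of pairs $(F,U)$, where $F$ has dimension vector $\mathbf 1$, $h^1(F)=0$, and $U\subset\operatorname{Hom}(N,F)$ has dimension $s$. Then $\mathcal X$ is smooth and contains $X\times B\mathbb G_m$ as a big open substack.*

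*Proof.* The representation $F$ is given by scalars $x_1,\dots,x_k$, and
$$\operatorname{Hom}(N,F)=\{(v,w_1,\dots,w_k)\in V^*\oplus\textstyle\bigoplus W_i^*:\ v|_{W_i}=x_iw_i\}.$$
So $\mathcal X$ is a Grassmann bundle over an open substack of $[\mathbb A^k/\mathbb G_m^{k+1}]$. This substack contains the locus $\mathcal S$ where at most one $x_i$ vanishes. On $\mathcal S$ the displayed space is $V^*$ if no $x_i$ vanishes, and $W_i^\perp\oplus W_i^*$ if $x_i=0$.

Restrict to $\mathcal S$, and require that $U$ be the graph of a nonzero map $W_i^\perp\to W_i^*$ when $x_i=0$. This defines a big open substack. On it $U$ embeds in $V^*$, and its annihilator is a point of $G(r,n)$. Near $p_i$ this point is a map $\lambda:W_i^\perp\to W_i^*$. The remaining datum is a factorization $\lambda=x_i\lambda'$ with $\lambda'\ne0$, up to scaling. This is the blow-up of $p_i$. ∎

## 3. Mori dream blow-ups of Grassmannians

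**Lemma 3.1.** *If $krs<n^2$, then a composition $\Phi$ of reflection functors takes $N$ to a projective representation of $Q$ or of $Q^{op}$.*

*Proof.* If $kr\le n$, then $N$ is projective. Otherwise reflect at the vertex $0$. We obtain a general representation of $Q^{op}$ of dimension $(n';r^k)$, where $n'=kr-n$. Since $k<\frac nr+\frac ns\le\frac nr+2$, we have $n'<2r$.

If $n'\le r$, this representation is projective. Otherwise reflect at all the other vertices. We obtain a general representation of $Q$ of dimension $(n';r'^k)$, with $r'=n'-r<r$ and $n'>2r'$. Reflections preserve $\chi(N,N)=n^2-krs$, so we conclude by induction on $r$. ∎

*Proof of Theorem 1.2.* Suppose first that $krs<n^2$, and regard $\Phi$ as a derived equivalence. Every indecomposable summand of a representation in $\mathcal S$ receives a nonzero map from $N$. Its image under $\Phi$ is a shift of a representation, and the shift is zero because $\Phi N$ is projective. Hence $\Phi$ identifies $\mathcal S$ with an open substack of a stack of representations $[\operatorname{Rep}/GL]$.

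The space $\operatorname{Rep}$ has a dense orbit. The prime divisors in the complement of this orbit are defined by semi-invariants. Their characters are linearly independent and trivial on the scalars, so there are at most $k$ of them. Since $\mathcal S$ meets $k$ of these divisors, it is big.

Add a new source to the quiver, with one arrow to the vertex $v$ for each summand of $\Phi N$ isomorphic to the indecomposable projective at $v$. A representation of the new quiver is a pair $(F,\ U\to\operatorname{Hom}(\Phi N,F))$. For $\dim U=s$, injectivity of this map fails in codimension $r+1$. By Lemma 2.2, $X$ is the quotient of a big open subset of the representation space by a free action of $GL/\mathbb G_m$. Therefore $\operatorname{Cox}(X)$ is the ring of semi-invariants, and it is finitely generated. It is factorial, and has rational singularities by Boutot's theorem, so its singularities are canonical. Hence $X$ is log Fano by [GOST15].

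Now suppose that $krs=n^2$. Then $r/s+s/r$ is an integer, so $n=2r$ and $k=4$. We can write $V=V_1\oplus\dots\oplus V_r$ with $\dim V_j=2$, so that each $W_i$ is a sum of lines, one in each $V_j$. Let $H=\prod SL(V_j)$. These lines determine four weight filtrations on every $H$-module.

For an $H$-algebra $B$, let $\mathcal R(B)$ be the $\mathbb Z^4$-graded Rees algebra of these filtrations. Then
$$\mathcal R(B)=(B\otimes\mathcal R(\mathbb C[H]))^H .$$
The invariants of a maximal unipotent subgroup in $\mathcal R(\mathbb C[H])$ form the Rees algebra of $\mathbb C[V_1\oplus\dots\oplus V_r]$. A Veronese subalgebra of finite index in the latter is the Cox ring of $(\mathbb P^1)^r$ blown up at four general points. This ring is finitely generated by [CT06, Theorem 1.3].

An $H$-algebra is finitely generated if its invariants under a maximal unipotent subgroup are [Gr97]. So $\mathcal R(\mathbb C[H])$ is finitely generated, and hence so is $\mathcal R(B)$ for the Plücker algebra $B$. Finally, $\operatorname{Cox}(X)$ is a Veronese subalgebra of $\mathcal R(B)$, since order $m$ in degree $d$ corresponds to weight $2m-rd$. ∎

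## 4. A Brill–Noether estimate

In this section $k$ is fixed and $\mu\in[1,3]$. The kernel of $\bigoplus W_i\to V$ has dimension $\mu r$. Let $T$ be a representation with arrows $\tau_i:T_i\to T_0$. The projective resolution of $N$ identifies $\mathbf V(T)$ with the complex
$$D_T=(M_i\otimes\tau_i)_i:\ \bigoplus_i\mathbb C^r\otimes T_i\longrightarrow\mathbb C^{\mu r}\otimes T_0,$$
where $M_1,\dots,M_k$ are very general $\mu r\times r$ matrices.

Let $\mathcal T_\mu$ consist of the representations whose nonzero quotients have slope $>\mu$. Let $\mathcal F_\mu$ consist of those whose nonzero subrepresentations have slope $\le\mu$. The point of the next estimate is that it is uniform in $T$.

**Proposition 4.1.** *Let $\eta>0$. If $r$ is large enough in terms of $k$ and $\eta$, then*
$$h^1(T)\le\eta r\|T\|\quad\text{for all }T\in\mathcal T_\mu,\qquad h^0(T)\le\eta r\|T\|\quad\text{for all }T\in\mathcal F_\mu .$$

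*Proof.* By Harder–Narasimhan and Jordan–Hölder filtrations, it suffices to prove that $\min(h^0(T),h^1(T))\le\eta r\|T\|$ for stable $T$. This is clear for simple $T$, so assume that $T$ has slope $m\in(0,k]$. By [Ki94] there are Hermitian metrics for which the $\tau_i$ are isometric embeddings and the projections $\Pi_i=\tau_i\tau_i^*$ satisfy $\sum\Pi_i=m\cdot\mathrm{id}$. We have
$$D_TD_T^*=\sum_iM_iM_i^*\otimes\Pi_i .$$

Suppose the assertion fails along a sequence with $r\to\infty$. For each dimension vector, the tuples $(M_i)$ admitting a counterexample $T$ form a constructible set. Hence, for each member of the sequence, almost every tuple admits a counterexample. We may assume that $\mu$ converges.

Take the entries of the $M_i$ to be independent complex Gaussians of variance $1/(\mu r)$. Independent Wishart matrices are asymptotically free, with free Poisson limit [HP00]. Explicitly, for the normalized trace,
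$$\operatorname{tr}(M_{i_1}M_{i_1}^*\cdots M_{i_p}M_{i_p}^*)-\sum_\pi\mu^{-\#\pi}\longrightarrow0$$
in probability. Here $\pi$ runs over the noncrossing partitions of $\{1,\dots,p\}$ on whose blocks $a\mapsto i_a$ is constant, and $\#\pi$ is the number of blocks. Choose tuples along which all these limits hold, together with counterexamples $T$. We may assume that their slopes $m$ converge.

Every noncrossing partition has a block which is an interval, and $\sum_i\Pi_i^b=m\cdot \mathrm{id}$ for all $b\geq1$. Removing such blocks one at a time shows that the sum of $\Pi_{i_1}\cdots\Pi_{i_p}$ over the indices constant on the blocks of $\pi$ equals $m^{\#\pi}\cdot\mathrm{id}$. Normalized traces of products of the $\Pi_i$ are bounded by $1$. Therefore
$$\operatorname{tr}\big((D_TD_T^*)^p\big)-\sum_{\pi\ \mathrm{noncrossing}}(m/\mu)^{\#\pi}\longrightarrow0 .$$

The spectral measure of $D_TD_T^*$ thus converges weakly to the free Poisson law of rate $\lambda=\lim m/\mu$, whose atom at zero has mass $\max(0,1-\lambda)$. It follows that
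$$h^1(T)\le\mu rT_0\big(\max(0,1-m/\mu)+o(1)\big)=\max(0,-\rho(T))+o(rT_0).$$
Since $\min(h^0,h^1)=h^1-\max(0,-\rho)$, this is a contradiction. ∎

For a fixed representation we also need an exact statement.

**Lemma 4.2.** *Let $T$ be semistable of slope $m\in(0,\infty)$, and let $\mu_0\ne m$. If $r$ is large and $\mu$ is close to $\mu_0$, then $D_T$ has maximal rank.*

*Proof.* Some semi-invariant whose weight is a positive multiple of the slope weight does not vanish at $T$ [Ki94], and semi-invariants are spanned by determinants [SV01]. So there are $b\times a$ matrices $M_i$, with $b/a=m$, for which $D_T$ is invertible.

If $\mu_0>m$, take the direct sum of $\lceil r/a\rceil$ copies, delete columns, and add zero rows to reach the size $\mu r\times r$. The resulting $D_T$ is injective. If $\mu_0<m$, take $\lfloor r/a\rfloor$ copies, add zero columns, and delete rows. The resulting $D_T$ is surjective. Maximal rank is an open condition. ∎

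## 5. Stability conditions and finite generation

From now on $k\ge17$ and $1<\mu<3$.

### 5.1. The stability condition

Let $\Lambda$ be the one-point extension of the path algebra of $Q$ by $N$. Its modules are the pairs $(F,U)$ equipped with a linear map $U\to\operatorname{Hom}(N,F)$. Objects of $D^b(\Lambda)$ are likewise pairs of complexes with a map $U\to\mathbf V(F)$. For the simple module $S=(0,\mathbb C)$ there is a triangle
$$\operatorname{RHom}(S,(F,U))\to U\to\mathbf V(F).\tag{5.1}$$

Let $\mathcal T$ consist of the modules with $F\in\mathcal T_\mu$. Let $\mathcal F$ consist of those with $F\in\mathcal F_\mu$ and $U\to\operatorname{Hom}(N,F)$ injective. This is a torsion pair: the torsion part of $(F,U)$ is the torsion part $F'$ of $F$, together with the preimage of $\operatorname{Hom}(N,F')$ in $U$. Let $\mathcal B=\langle\mathcal F[1],\mathcal T\rangle$ be the tilted heart.

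For a rational number $0<\beta\le1$, set
$$d(F)=kF_0-|F|,\qquad\theta(F,U)=\dim U-\frac sn\rho(F)-\beta r\,d(F),\qquad Z=-\theta+i\rho .$$
The class $\mathbf v=(\mathbf 1,s)$ satisfies $\theta(\mathbf v)=0$.

**Proposition 5.1.** *Assume that Proposition 4.1 holds with $\eta\le\beta$. Then $(Z,\mathcal B)$ is a Bridgeland stability condition. There is a constant $c$ such that the total dimension of the cohomology of every semistable object $E$ is at most $c|Z(E)|$.*

*Proof.* Consider a module $(F,U)$ with $F$ in $\mathcal T_\mu$ or in $\mathcal F_\mu$. Let $\kappa$ be the dimension of the kernel of $U\to\operatorname{Hom}(N,F)$. Then $\dim U\le\kappa+|\rho(F)|+\beta r\|F\|$. We also have $r\|F\|\le4rF_0+|\rho(F)|$ and $r\,d(F)\ge12rF_0-|\rho(F)|$. Together these give
$$\theta(F,U)\le\kappa+6|\rho(F)|-\beta r\|F\| .\tag{5.2}$$

Clearly $\rho\ge0$ on $\mathcal B$. If $0\neq E\in\mathcal B$ has $\rho(E)=0$, then $H^0(E)=S^u$ and $H^{-1}(E)=(B,U)$ with $\rho(B)=0$. By (5.2), $\theta(E)\ge u+\beta r\|B\|>0$. So $Z$ is a stability function.

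Since $Z$ has discrete image, Harder–Narasimhan filtrations exist once $\mathcal B$ is Noetherian [MS17, Proposition 4.10]. Let $E_i\subset E$ be an increasing chain. After dividing by one of its terms, we may assume that $\rho(E_i)=0$. The modules $H^{-1}(E_i)\subset H^{-1}(E)$ have bounded dimension. The $Q$-part of $H^{-1}(E/E_i)\in\mathcal F$ is a quotient of that of $H^{-1}(E)$, so these modules also have bounded dimension. By the long exact sequence, the same holds for $H^0(E_i)$. Thus $\theta(E_i)$ is bounded and the chain stops.

Finally, let $E\in\mathcal B$ be semistable. If $\rho(E)=0$, the dimension bound follows from the inequality $\theta(E)\ge u+\beta r\|B\|$. Otherwise, let $B$ and $A$ be the $Q$-parts of $H^{-1}(E)$ and $H^0(E)$. We have $\operatorname{Hom}(S,E)=0$, so (5.1) gives
$$\kappa(H^0E)\le\dim\operatorname{Ext}^2(S,H^{-1}E)=h^1(B)\le|\rho(B)|+\beta r\|B\| .\tag{5.3}$$
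Semistability, applied to $H^{-1}(E)[1]\subset E$, shows that $\theta(H^{-1}E)$ and $\theta(H^0E)$ are both at least $-|\theta(E)|$. Moreover $|\rho(A)|,|\rho(B)|\le\rho(E)$. Now (5.2) and (5.3) give $\beta r\|B\|\le7|Z(E)|$ and $\beta r\|A\|\le15|Z(E)|$. The dimensions at the new vertex are bounded by the first inequality of the proof. ∎

The bound in Proposition 5.1 gives both the support property and the mass-Hom bound of [HR25]. We can therefore use the following two results.

- The semistable objects of class $\mathbf v$ in $\mathcal B$ form an open substack of finite type in the stack of objects, and it has a proper good moduli space $\mathsf M$ [HR25, Theorem 2.35]. The stable objects form a $\mathbb G_m$-gerbe over an open subspace of $\mathsf M$.
- The algebraic space $\mathsf M$ carries a $\mathbb Q$-Cartier class $\ell$ of positive degree on every curve. This is the Positivity Lemma of Bayer and Macrì [BM14], in the form of [BL+21, Section 21]. It applies because $D^b(\Lambda)$ is an admissible subcategory of the derived category of a smooth projective variety [Or15].

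### 5.2. A consequence of the Mori dream property

**Lemma 5.2.** *Let $X$ be a smooth Mori dream space. Let $\mathsf M$ be a proper algebraic space with a $\mathbb Q$-Cartier class $\ell$ of positive degree on every curve. Let $\iota:X^\circ\to\mathsf M$ be an open immersion of a nonempty open subset of $X$. Then $\iota_*\mathcal O_{X^\circ}$ is a finitely generated $\mathcal O_{\mathsf M}$-algebra.*

*Proof.* We may replace $\mathsf M$ by the normalization of the closure of $X^\circ$, and $X^\circ$ by any big open subset of itself. Represent $\ell$ by a $\mathbb Q$-divisor. Let $D$ be the divisor on $X$ obtained by pulling $\ell$ back to a projective common resolution and pushing it forward. Since $\ell$ is nef, $D$ lies in the closed movable cone. So it is semiample on some small modification $X'$ of $X$. Let $\psi:X'\to\bar X$ be the associated contraction.

On a common resolution of $X'$ and $\mathsf M$, the negativity lemma shows that the pull-back of $D$ is the pull-back of $\ell$ plus an effective divisor which is exceptional over $X'$. After shrinking $X^\circ$, it follows that $D$ has positive degree on every curve of $X'$ meeting $X^\circ$. Hence $\psi$ is birational and is an open immersion on $X^\circ$.

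Let $\Gamma$ be the normalized closure of $X^\circ$ in $\mathsf M\times\bar X$, with projections $p$ and $q$. Put
$$\Delta=q^*\psi_*D-p^*\ell .$$
This divisor is $q$-exceptional, and it is effective by the negativity lemma. Every $q$-contracted curve has negative degree on $\Delta$, and so lies in its support. Thus $\Gamma\setminus\Delta$ is an open subset of $\bar X$ containing $X^\circ$. Since $\Delta$ is $p$-ample, this open subset is affine and of finite type over $\mathsf M$.

It remains to see that the push-forward of $\mathcal O_{X^\circ}$ to $\bar X$ is a finitely generated algebra. This holds because the ring of functions on any nonempty open subset of $X$ has the form $\operatorname{Cox}(X)[1/g]_0$. ∎

### 5.3. Stable objects at the boundary

Fix $\mu_0\in(1,3)$ and representations $P,A$ of $Q$ such that

$(*)$ $\ \dim A-\dim P=\mathbf 1$, the nonzero subrepresentations of $P$ have slope $<\mu_0$, and the nonzero quotients of $A$ have slope $>\mu_0$.

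Put $F=A\oplus P[1]$. If $h^1(A)=h^0(P)=0$, then $\mathbf V(F)$ is a vector space of dimension $n$ placed in degree zero.

**Proposition 5.3.** *There is a $\beta>0$ with the following property. Suppose that $r$ is large, $\mu$ is close to $\mu_0$, and $h^1(A)=h^0(P)=0$. Then $E=(F,U)$ is stable for a general subspace $U\subset\mathbf V(F)$ of dimension $s$.*

*Proof.* We first choose $\beta$. Write $t=k-\mu$ and $y_\mu(x)=|x|-\mu x_0$, and set
$$\Psi_\mu(x)=\min\Big\{\big(1-\tfrac1t\big)y_\mu(x),\ 1-\tfrac1t\,y_\mu(x)\Big\}+\beta\,d(x).$$
Let $\Xi$ be the set of classes $x$ that can be written as $x=a_1-b_1$ and $\mathbf 1-x=a_2-b_2$, for dimension vectors satisfying the following conditions:

- $b_1$ comes from a subrepresentation of $P$, and $a_2$ from a quotient of $A$;
- $y_{\mu_0}(a_1)\ge0\ge y_{\mu_0}(b_2)$;
- $(a_1,b_1)\ne0$ and $(a_2,b_2)\ne0$.

On $\Xi$ we have $0\le y_{\mu_0}(x)\le k-\mu_0$ and $x\ge-\dim P$. Since $d(x)=(k-\mu_0)x_0-y_{\mu_0}(x)$, only finitely many $x\in\Xi$ have $d(x)\le0$. If $y_{\mu_0}(x)=0$, then $b_1=0$ and $d(x)=d(a_1)>0$. If $y_{\mu_0}(x)=k-\mu_0$, then $a_2=0$ and $d(x)=d(b_2)>0$. So we can fix a small rational $\beta$ such that $\Psi_{\mu_0}>0$ on $\Xi$.

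The object $E$ lies in $\mathcal B$, and $\operatorname{Hom}(S,E)=0$. If it is not stable, it has a stable subobject $G\ne E$ with $\theta(G)\ge0$. Write
$$H^{-1}G=(B_1,0),\qquad H^0G=(A_1,U_1),\qquad H^{-1}(E/G)=(B_2,U_2),$$
and let $A_2$ be the $Q$-part of $H^0(E/G)$. There are exact sequences
$$0\to B_1\to P\to B_2\to A_1\to A\to A_2\to0,\qquad0\to U_2\to U_1\to U .$$
We have $(A_1,B_1)\ne0$ because $\operatorname{Hom}(S,E)=0$, and therefore $\rho(G)>0$. We also have $(A_2,B_2)\ne0$, since otherwise $E/G=S^u$ and $\theta(G)=-u<0$.

Stability of $G$ gives $\theta(H^0G)\ge0$. By (5.2) and (5.3), $\|A_1\|$ is then bounded independently of $r$, and hence so is $\|B_2\|$. Only finitely many dimension vectors occur. For $\mu$ close to $\mu_0$, the class $x=\dim A_1-\dim B_1$ therefore lies in a fixed finite subset of $\Xi$.

The image of $U_1$ in $U$ lies in the image $I$ of
$$H^0\mathbf V(A_1\oplus B_1[1])\longrightarrow\mathbf V(F).$$
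By Proposition 4.1, $\dim I\le\rho(x)+o(r)$ and $\dim U_2\le h^0(B_2)=o(r)$. The possible maps $A_1\oplus B_1[1]\to F$ form finitely many families, which do not depend on $r$. An excess of $e$ in the dimension of $U\cap I$ imposes at least $e$ conditions on $U$. As $U$ is general of codimension $r$, we get
$$\dim U_1\le\max(0,\rho(x)-r)+o(r).$$
Hence $\theta(G)\le-r\,\Psi_\mu(x)+o(r)<0$, a contradiction. ∎

## 6. Blow-ups that are not Mori dream spaces

### 6.1. Two general representations

For $l\ge5$, let $\mu_l\in(1,2)$ be the smaller root of $(m-1)(l-1-m)=1$. The sequence $\mu_l$ decreases to $1$. Put
$$h=h_\gamma(j)=j(j+1)-l\gamma(j-\gamma).$$

**Lemma 6.1.** *Let $k\ge17$ and $\mu_{k-8}<\mu_0<3$. There are integers $l,\gamma,j$ with $5\le l\le k-8$, $2\le\gamma\le j/2$ and $4\le h\le j$, such that*
$$\frac{l\gamma+8}{j}<\mu_0<\frac{l\gamma+k}{j+1}.$$

*Proof.* For $l\ge5$ and $\gamma\ge2$, let $j=j(l,\gamma)$ be the largest integer with $h_\gamma(j-1)\le3$. The function $h_\gamma$ is convex, with $h_\gamma(2\gamma)\le0$ and $h_\gamma(l\gamma-3)\ge6$. So $2\gamma<j\le l\gamma-3$. Then
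$$0<h_\gamma(j)-h_\gamma(j-1)=2j-l\gamma\le j-3,$$
which gives $4\le h\le j$.

We have $j(l,2)=2l-3$. For $\gamma=2$ the required inequalities read
$$1+\frac{11}{2l-3}<\mu_0<1+\frac{k+2}{2l-2}.$$
If the first holds for $l=k-8$, take the least $l\ge5$ for which it holds. The second then follows from $\mu_0<3$ when $l=5$, and from $\frac{11}{2l-5}<\frac{19}{2l-2}$ when $l>5$.

Otherwise put $l=k-8\ge9$, so that $\mu_0\le1+\frac{11}{2l-3}<\frac{2l}{l+1}$. As $\gamma\to\infty$, the ratio $(l\gamma+8)/j(l,\gamma)$ tends to $\mu_l$. So there is a $\gamma\ge2$ such that $j=j(l,\gamma)$ and $j'=j(l,\gamma+1)$ satisfy
$$\frac{l(\gamma+1)+8}{j'}<\mu_0\le\frac{l\gamma+8}{j}.$$
From $h_\gamma(j)\ge0$ and $l\gamma<2j$ we get $l\gamma-j-1\le2\gamma$. Hence
$$h_{\gamma+1}(j+l)=h_\gamma(j)+l(j+2+2\gamma-l\gamma)\ge4,$$
and so $j'\le j+l$. Therefore
$$\frac{l(\gamma+1)+k}{j'+1}\ge\frac{(l\gamma+8)+2l}{j+(l+1)}>\mu_0,$$
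and the triple $(l,\gamma+1,j')$ has the required properties. ∎

**Lemma 6.2.** *If $0<\gamma<j$ and $j^2\le l\gamma(j-\gamma)$, then a general representation of dimension $(j;\gamma^l,1^e)$ is semistable, for every $e\ge0$.*

*Proof.* The arrows are injective, so it suffices to consider subrepresentations of dimension $c$ at the vertex $0$, with $0<c<j$. Suppose that one has dimensions $c_1,\dots,c_l$ on the first $l$ legs and contains $e'$ of the $e$ lines. For it to exist in a general representation, a parameter count requires
$$c(j-c)+\sum c_i(\gamma-c_i)\ge\Big(\sum c_i+e'\Big)(j-c).$$
Write $c_i=\gamma c/j-\delta_i$ and $\delta=\sum\delta_i$. The inequality becomes
$$\frac{c(j-c)}{j^2}\big(j^2-l\gamma(j-\gamma)\big)-\sum\delta_i^2+\delta\Big((j-\gamma)\big(1-\tfrac cj\big)+\gamma\tfrac cj\Big)\ge e'(j-c).$$
The first two terms are nonpositive, and the coefficient of $\delta$ lies in $(0,j)$. So $\delta\ge e'(j-c)/j$. This gives $\sum c_i+e'\le(l\gamma+e)c/j$. ∎

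Fix $l,\gamma,j$ as in Lemma 6.1. Let $P'$ and $R'$ be general representations of the quiver with $l$ legs, of dimensions $(j;\gamma^l)$ and $(j+1;(\gamma+1)^l)$. Lemma 6.2 applies to both, since $l\gamma(j-\gamma)=j^2+j-h\ge j^2$ and $l(j-\gamma)\ge2j+1$. Put $L=\operatorname{Hom}(P',R')$.

**Lemma 6.3.** *We have $\dim L=h$ and $\operatorname{Ext}^1(P',R')=0$. The non-injective maps have codimension at least two in $L$. For general $z\in P'_0$, the evaluation $\varphi\mapsto\varphi(z)$ is injective on $L$.*

*Proof.* We have $\chi(P',R')=h$. Consider the triples $(P',R',\varphi)$ in which $\ker\varphi$ has a given dimension vector $x$, so that the cokernel has dimension vector $x+\mathbf 1$. Choosing the linear maps $\varphi_v$ first, the conditions on the arrows are linear. This count shows that the triples form a variety of dimension
$$\dim\operatorname{Rep}(P')+\dim\operatorname{Rep}(R')+h-g(x),\qquad g(x)=\chi(x,x+\mathbf 1).$$
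So the corresponding stratum of $L$ has dimension at most $h-g(x)$.

Let $c=x_0$. If $c=0$, then $x=0$. Otherwise $x$ has slope $m\le l\gamma/j\le l/2$, by semistability of $P'$. The function $1-m+m^2/l$ decreases on $[0,l/2]$. Hence
$$g(x)\ge c+c^2\Big(1-m+\frac{m^2}l\Big)\ge c-\frac{c^2(j-h)}{j^2}.$$
The last expression is concave in $c$, and it exceeds $1$ at $c=2$ and at $c=j$. For $c=1$ we have $g(x)=2+\sum_{i\geq1} x_i(x_i-1)$. Thus $g(x)\ge2$ for all $x\ne0$ that occur. Since $\dim L\ge h$, the first two assertions follow.

In each stratum, the pairs $(\varphi,z)$ with $\varphi\ne0$ and $\varphi(z)=0$ have dimension at most $h-g(x)+c\le j$. We can rescale $\varphi$, so these pairs do not dominate $P'_0$. ∎

### 6.2. A boundary point carrying Nagata's ring

Choose a general four-dimensional subspace $L_0\subset L$, very general elements $\psi_1,\dots,\psi_8\in L_0$, and general vectors $z_1,\dots,z_8\in P'_0$. Put $w_i=\psi_i(z_i)$.

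The non-injective maps have codimension at least two in $L_0$. The hyperplane $\psi(P'_0)\subset R'_0$ must therefore vary with $\psi\in L_0$, since otherwise a determinant would define a hypersurface of non-injective maps. Hence the $w_i$ are general vectors of $R'_0$.

Place $P'$ and $R'$ on the legs $9,\dots,l+8$ of $Q$, and extend them as follows.

- $P$ has the line $\langle z_i\rangle$ on the leg $i\le8$, and zero on the remaining legs.
- $R$ has the line $\langle w_i\rangle$ on the leg $i\le8$, and general lines on the remaining legs.
- $A=R\oplus S_1\oplus\dots\oplus S_8$, where $S_i$ is the simple representation at the vertex $i$.

By Lemma 6.2, $P$ and $R$ are semistable, of slopes $(l\gamma+8)/j$ and $(l\gamma+k)/(j+1)$. So $(P,A)$ satisfies $(*)$.

**Proposition 6.4.** *Let $k\ge17$ and $\mu_{k-8}<\mu_0<3$. If $r$ is large and $k-n/r$ is close to $\mu_0$, then $X=G(r,n)_k$ is not a Mori dream space.*

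*Proof.* Suppose that it is one.

*Step 1: a Noetherian ring.* Let $Y$ be the affine scheme of triples consisting of two representations, on the underlying vector spaces of $P$ and $A$, and a morphism $\varphi$ from the first to the second. Let $o=(P,A,0)\in Y$. Taking the cone of $\varphi$ defines a morphism from $Y$ to the stack of objects of $D^b(Q)$. It is smooth: given a deformation of the cone along a square-zero extension, one lifts the two-term free complex at each vertex, and then lifts the arrows as chain maps, which is possible because $Q$ has no relations.

By Lemma 4.2, and since $h^1(S_i)=0$, we have $h^1(A)=h^0(P)=0$. So near $o$ the complex $\mathbf V(\operatorname{cone}\varphi)$ is a vector bundle of rank $n$, which we trivialize. By Proposition 5.3, the point $(o,U)\in Y\times G(s,n)$ defines a stable object for general $U$. A neighbourhood of this point is smooth over $\mathsf M$.

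Let $\mathcal O$ be the local ring at $(o,U)$, and let $Y^\circ\subset\operatorname{Spec}\mathcal O$ be the locus where $\varphi$ is injective. This is the preimage of the stack $\mathcal X$ of Lemma 2.2. So $Y^\circ$ is regular, and the preimage of the stable locus $X^\circ\subset X$ is big in it. Step 2 shows that $Y^\circ$ is nonempty. By Lemma 5.2 and flat base change,
$$\mathcal A=\Gamma(Y^\circ,\mathcal O_{Y^\circ})$$
is a finitely generated $\mathcal O$-algebra. In particular, $\mathcal A$ is Noetherian.

We fix coordinates on the legs $i\le8$. On $Y$, the arrow of the first representation is a vector $z_i$. The arrow of the second is a pair of vectors $(w_i,b_i)$, with $b_i=0$ at $o$. The component of $\varphi$ at the vertex $i$ is a pair of scalars $(c_i,a_i)$. The equation of this leg is
$$\varphi_0(z_i)=c_iw_i+a_ib_i.\tag{6.1}$$

*Step 2: a map to Nagata's ring.* Let $\mathcal C$ be the Cox ring of the blow-up of $\mathbb P(L_0)\cong\mathbb P^3$ at $[\psi_1],\dots,[\psi_8]$. Inside $\mathbb C[L_0][e_1^{\pm1},\dots,e_8^{\pm1}]$, it is spanned by the elements $f/\prod e_i^{m_i}$, where $f$ is a form of multiplicity at least $m_i$ at $[\psi_i]$. It is factorial, and it is not finitely generated [Mu01]. So its localization $\mathcal C_{\mathfrak m}$ at the homogeneous maximal ideal is not Noetherian.

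Let $\varphi$ be the universal element of $L_0$. Fix a complement of $\langle w_i\rangle$ in $A_0$. The component of $\varphi(z_i)$ in this complement vanishes at $\psi_i$. So we can write
$$\varphi(z_i)=c_iw_i+e_ib_i,$$
with $c_i$ and the entries of $b_i$ in $\mathfrak m$. Set $a_i=e_i$, and keep all other arrows, the vectors $z_i,w_i$, and $U$ constant. By (6.1) this defines a local homomorphism $\mathcal O\to\mathcal C_{\mathfrak m}$.

The maximal minors of $\varphi_0$ have no common factor in $\mathbb C[L_0]$, and they do not all vanish at any $\psi_i$. So they have no common factor in $\mathcal C$. The preimage of $Y^\circ$ is therefore big in $\operatorname{Spec}\mathcal C_{\mathfrak m}$, and we obtain a homomorphism
$$\mathcal A\longrightarrow\mathcal C_{\mathfrak m}.$$

*Step 3: the image contains $\mathcal C$.* Let $\mathfrak B$ be the germ of the space parametrizing $P'$, $R'$ and the vectors $z_i,w_i$. By Lemma 6.3, the spaces $\operatorname{Hom}(P',R')$ form a vector bundle $\mathcal L$ on $\mathfrak B$. Restricting $\varphi$ to the legs $9,\dots,l+8$ gives a section of $\mathcal L$ over $\operatorname{Spec}\mathcal O$. Choose a map $\pi:\mathcal L\to L_0\otimes\mathcal O_{\mathfrak B}$ which is the identity on $L_0$ at the closed point.

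Consider the map
$$\zeta_i:\mathcal L\to A_0/\langle w_i\rangle,\qquad\varphi\mapsto\varphi(z_i).$$
By Lemma 6.3, its kernel at the closed point is $\langle\psi_i\rangle$. Choose $h-1$ components of $\zeta_i$ that are independent there. They cut out a line subbundle $\sigma_i\subset\mathcal L$. By (6.1), each of these components, evaluated on $\varphi$, is divisible by $a_i$ in $\mathcal O$.

The lines $\pi(\sigma_i)$ deform the eight points $[\psi_i]$ over $\mathfrak B$. These points are very general, so each system of forms with assigned multiplicities has locally constant dimension there. Hence a form $f$ of multiplicity at least $m_i$ at $[\psi_i]$ lifts to a form $\tilde f$ over $\mathfrak B$ of multiplicity at least $m_i$ along $\pi(\sigma_i)$. It follows that $\tilde f(\pi\varphi)$ is divisible by $a_i^{m_i}$ whenever $m_i>0$.

On the locus of $Y$ where $\varphi$ is injective, the map $(c_i,a_i)_{i\le8}$ to $(\mathbb C^2\setminus0)^8$ is equivariant for the transitive action of $\prod_{i\le 8} GL(A_i)$. So it is flat. The $a_i$ are therefore nonzerodivisors on the regular scheme $Y^\circ$, and no two of them vanish along a common divisor. Consequently
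$$\tilde f(\pi\varphi)\Big/\prod a_i^{m_i}\in\mathcal A .$$
The map $\operatorname{Spec}\mathcal C_{\mathfrak m}\to\mathfrak B$ is constant, so this element maps to $f/\prod e_i^{m_i}$.

The image of $\mathcal A$ is thus a Noetherian ring lying between $\mathcal C$ and $\mathcal C_{\mathfrak m}$. The ring $\mathcal C_{\mathfrak m}$ is a localization of this image, so it is Noetherian. This is a contradiction. ∎

*Proof of Theorem 1.3.* We may assume that $\varepsilon\le\frac14$. By Lemma 2.1, we may take $k$ to be the least integer satisfying the inequality. Then $k\ge17$, and $\mu=k-n/r$ satisfies
$$1+\frac1{k-9-\mu}+\varepsilon\le\mu\le\frac52 .$$
For each $k$, this confines $\mu$ to a compact subset of $(\mu_{k-8},3)$.

Choose $k_1\ge17$ with $\mu_{k_1-8}<1+\varepsilon$. If $k>k_1$, apply the second part of Lemma 2.1 $k-k_1$ times. This does not change $\mu$. We are reduced to $k=k_1$ and $\mu\in[1+\varepsilon,\frac52]$, which is a compact subset of $(\mu_{k_1-8},3)$.

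So only finitely many values of $k$ remain, each with a compact set of values of $\mu$. Finitely many of the neighbourhoods given by Proposition 6.4 cover these sets. We take $r_0$ large enough for all of them. ∎

*Proof of Corollary 1.4.* Let $\Sigma$ be the set of $t\ge15$ for which the interval $\big[t+1+\frac1{t-1},\ t+1+\frac1{t-9}\big]$ contains an integer. Outside $\Sigma$, the equivalence follows from Theorems 1.2 and 1.3. Explicitly,
$$\Sigma=\bigcup_{k\ge17}[k-\mu_{k-8},\ k-\mu_k].$$
The lengths of these intervals telescope to
$$\sum_{l=9}^{16}(\mu_l-1)<\sum_{l=9}^{16}\frac1{l-3}<1.$$

For the second statement, Theorem 1.3 leaves finitely many values of $r$. For these, Lemma 2.1 reduces us to $15r\le n<16r$ without changing $k-n/r$. Finitely many Grassmannians remain. By [LU26, Theorem 2], the blow-up of each of them at sufficiently many very general points has a non-polyhedral nef cone, and so is not a Mori dream space. ∎
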